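\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\EE{{\mathcal{E}}}
\def\AAA{{\mathcal{A}}}
\def\SSS{{\mathbf{S}}}
\def\loc{{\mathrm{loc}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Gaussian time changes]{Gaussian time changes of multidimensional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gaussian uniformization problem of Kajino and Murugan asks which time changes of a symmetric diffusion satisfy Gaussian heat kernel bounds in a quasisymmetric metric. They solved it for Brownian motion on the line. We solve it on $\R^n$ for every $n\geq 2$, in terms of the masses of Euclidean balls, and we then remove the hypothesis of quasisymmetry. For $n\geq 3$ this hypothesis turns out to be automatic. For $n=2$ it is not, and we prove a criterion valid on all planar surfaces: the Gaussian bounds are equivalent to a single inequality of Muckenhoupt type, which compares the area of a ball with the widths of the necks that a geodesic passes through. As a consequence we obtain a necessary and sufficient condition, involving only distances and areas, for the parabolic Harnack inequality on a complete simply connected surface with or without boundary.
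\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{SEC1}

Kajino and Murugan introduced the Gaussian uniformization problem in \cite{KM23}. Informally, one is given a symmetric diffusion and looks for all changes of its clock, and of the metric on its state space, after which the heat kernel becomes Gaussian. For Brownian motion on $\R^n$ the precise statement is the following. Let $\mu$ be a Radon measure that charges no polar set and has full quasi-support, and let $\theta$ be a metric quasisymmetric to the Euclidean one. The problem is to describe all pairs $(\theta,\mu)$ for which Brownian motion time changed by $\mu$ satisfies the parabolic Harnack inequality with the usual scaling, time being the square of $\theta$-distance. It is shown in \cite{KM23} that $\mu$ determines $\theta$ up to bi-Lipschitz equivalence, that $\mu$ must be a Muckenhoupt $A_\infty$ weight, and that for $n=1$ every $A_\infty$ weight occurs. For $n\geq 2$ some $A_\infty$ weights do not occur, and the description is left open there. We know of no later solution.

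We shall need a slightly wider setting. Let $(\Sigma,g)$ be a connected smooth Riemannian manifold, possibly with boundary, with volume measure $dx$. A \emph{weight} is a Borel function $w\in L^1_\loc(\Sigma)$ which is positive a.e., and we put $\mu:=w\,dx$. The closure of
\[
\EE(u,u)=\int_\Sigma|\nabla u|^2dx,\qquad u\in C_c^\infty(\Sigma),
\]
in $L^2(\Sigma,\mu)$ is a strongly local regular Dirichlet form. Its process is Brownian motion, reflected at $\partial\Sigma$ and time changed by $\mu$; see \cite[\S6.2]{FOT11} or \cite[\S5.2]{CF12}. Its generator is $w^{-1}\Delta$ and its intrinsic distance is
\[
d_w(x,y):=\sup_{u\in\AAA_w}\big(u(x)-u(y)\big),\qquad
\AAA_w:=\{u\in C(\Sigma)\cap H^1_\loc(\Sigma):|\nabla u|^2\leq w\text{ a.e.}\}.
\]
If $w$ is continuous and positive, $d_w$ is the Riemannian distance of $wg$. We write $B(x,r)$ for the closed $d_w$-ball and $V(x,r):=\mu(B(x,r))$.

\begin{definition}\label{DEF11}
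A weight $w$ is \emph{proper} if $d_w$ is a finite metric which induces the topology of $\Sigma$ and has compact closed balls. It is \emph{Gaussian} if it is proper and the time-changed process has a heat kernel $p_t$ with respect to $\mu$ such that, for some $C$ and all $t>0$ and $x,y\in\Sigma$,
\begin{equation}\label{EQ1G}
\frac{1}{CV(x,\sqrt t)}\,e^{-Cd_w(x,y)^2/t}\leq p_t(x,y)\leq \frac{C}{V(x,\sqrt t)}\,e^{-d_w(x,y)^2/(Ct)}.
\end{equation}
\end{definition}

Nothing is lost by considering only weights and their intrinsic distances (see Theorem~\ref{THM22}). Three questions then arise on $\R^n$, $n\geq 2$:
\begin{itemize}
\item[\textbf{(Q.1)}] which weights are Gaussian with $d_w$ quasisymmetric to the Euclidean metric;
\item[\textbf{(Q.2)}] whether this quasisymmetry holds for every Gaussian weight;
\item[\textbf{(Q.3)}] if it does not, how to recognize the other Gaussian weights.
\end{itemize}
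The first is the problem of \cite{KM23}. Our answer uses the quantity
\[
\delta_\mu(x,y)^2=|x-y|^{2-n}\mu(\{z:|z-x|<|x-y|\}).
\]
Quotients of mass by capacity such as this one are the usual time scales for time-changed diffusions; see Barlow and Murugan \cite{BM18} and Kigami \cite{K19}. For $n=2$ the resulting class consists of the strong $A_\infty$ weights of David and Semmes \cite{DS90}, whose method we adapt. For $n\geq 3$ it is strictly larger than the class obtained from their weights.

We shall see that \textbf{(Q.2)} has a positive answer for $n\geq 3$. The plane behaves differently.

\begin{example}\label{EXA12}
Let $w(x)=(1+|x|^2)^{-1}$ on $\R^2$. The metric $w|dx|^2$ is complete and has positive curvature, so $w$ is Gaussian by the theorem of Li and Yau \cite{LY86}. The circles $\{|x|=r\}$ have bounded $d_w$-diameter, while their $d_w$-distance from the origin tends to infinity. Hence $d_w$ is not quasisymmetric to the Euclidean metric. Far from the origin this surface is a tube.
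\end{example}

In two dimensions $\mu$ is the area measure of $wg$ and $\EE$ is conformally invariant. So \textbf{(Q.3)} contains a question of Riemannian geometry: which complete simply connected surfaces satisfy the parabolic Harnack inequality? By the theorem of Grigor'yan \cite{G91} and Saloff-Coste \cite{SC92}, they are those with volume doubling and a Poincar\'e inequality, but the latter is a condition on all functions. The known geometric conditions are sufficient ones: nonnegative curvature \cite{LY86}, Ahlfors regularity together with linear local contractibility \cite{Se96}, and inner uniformity for Euclidean domains \cite{GyS11}. Equivalences are available under rotational symmetry \cite{GS05} and for weights on the line, where the answer is the $A_2$ condition \cite{BBK06}. For sub-Gaussian bounds on planar spaces see \cite{M19}.

Our criterion needs no curvature, symmetry or regularity assumption. Let $\ell_{xy}(z)$ be the radius of the smallest ball around $z$ which meets every path from $x$ to $y$. We prove that a proper weight on a planar surface is Gaussian if and only if
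\[
V(x,r)\int_{r/3}^{2r/3}\frac{ds}{\ell_{xy}(\gamma(s))}\leq Kr^2
\]
for every geodesic $\gamma$ of length $r$ from $x$ to $y$. Volume doubling is not assumed; it follows from this inequality. The integral is an increment of the scale function of a one-dimensional diffusion in a tube of width $\ell_{xy}$. Separation by balls and reduction to one-dimensional weighted inequalities have been used for Sobolev embeddings on domains by Buckley and Koskela \cite{BK95} and by Evans and Harris \cite{EH87}. Deriving a Poincar\'e inequality from a lower bound on the size of level sets is an idea of Semmes \cite{Se96}.

In \S\ref{SEC2} we collect the general facts that we use. In \S\ref{SEC3} we treat \textbf{(Q.1)} and \textbf{(Q.2)}. The result is Theorem~\ref{THM32}, and Corollary~\ref{COR34} restates it as the solution of the Gaussian uniformization problem. In \S\ref{SEC4} we answer \textbf{(Q.3)} by Theorem~\ref{THM42}, whose Riemannian case is Corollary~\ref{COR44}. Both sections end with examples.

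\subsubsection*{Notation and terminology}
We write $a\lesssim b$ if $a\leq Cb$, where $C$ depends only on the constants in the hypotheses in force, and $a\approx b$ if also $b\lesssim a$. Open Euclidean balls are denoted by $D(x,r)$, and $\langle f\rangle_D$ is the Lebesgue average of $f$ over $D$. We usually shorten $d_w$ to $d$. A \emph{geodesic} is an isometric embedding $\gamma:[0,r]\to(\Sigma,d)$, and a \emph{path} is any continuous curve. Smooth functions on $\Sigma$ are smooth up to the boundary, and compact subsets of $\Sigma$ may meet the boundary.

A metric $\theta$ on $\R^n$ is \emph{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that $|x-a|\leq t|x-b|$ implies $\theta(x,a)\leq\eta(t)\theta(x,b)$. For Dirichlet forms we follow \cite{CF12,FOT11}.

\section{Basic properties of Gaussian weights}\label{SEC2}

The first theorem is Sturm's extension of the theorem of Grigor'yan and Saloff-Coste.

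\begin{theorem}[\cite{St96}; see also {\cite[Chapter~2]{GyS11}}]\label{THM21}
For a proper weight $w$ the following are equivalent, with constants that depend only on each other.
\begin{itemize}
\item[(1)] $w$ is Gaussian.
\item[(2)] Nonnegative weak solutions of $w\,\partial_tu=\Delta u$, with the Neumann condition on $\partial\Sigma$, satisfy the parabolic Harnack inequality on all cylinders $(0,r^2)\times B(x,r)$.
\item[(3)] There are $C$ and $\lambda\geq 1$ such that, for all $x$, $r$ and $u\in C^\infty(\Sigma)$,
\begin{gather}
V(x,2r)\leq CV(x,r),\tag{VD}\label{VD}\\
\inf_{c\in\R}\int_{B(x,r)}|u-c|^2d\mu\leq Cr^2\int_{B(x,\lambda r)}|\nabla u|^2dx.\tag{PI}\label{PI}
\end{gather}
\end{itemize}
\end{theorem}

By approximation, \eqref{PI} extends to all bounded $u\in H^1_\loc(\Sigma)$. The next theorem connects Definition~\ref{DEF11} with the original form of the problem.

\begin{theorem}[{\cite[Proposition~2.11]{KM23}}; see also \cite{KM20}]\label{THM22}
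Let $\mu$ be a Radon measure on $\R^n$ that charges no polar set and has full quasi-support. Let $\theta$ be a metric which induces the usual topology and has relatively compact balls. Suppose that Brownian motion time changed by $\mu$ satisfies the parabolic Harnack inequality with walk dimension two relative to $\theta$. Then $\mu=w\,dx$ for a weight $w$, and $\theta\approx d_w$.
\end{theorem}

In \cite{KM23} the first conclusion reads: $\mu$ is a minimal energy-dominant measure. Here this means that $\mu$ and Lebesgue measure have the same null sets. The Harnack inequality is insensitive to bi-Lipschitz changes of the metric. Hence the pairs $(\theta,\mu)$ in Theorem~\ref{THM22} are exactly those for which $\mu=w\,dx$ with $w$ Gaussian and $\theta\approx d_w$.

\begin{proposition}\label{PRO23}
Let $w$ be proper.
\begin{itemize}
\item[(1)] Any two points of $\Sigma$ are joined by a geodesic.
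\item[(2)] For every nonempty closed set $A$, the function $\dist(\cdot,A):=\inf_{z\in A}d(z,\cdot)$ belongs to $\AAA_w$.
\end{itemize}
\end{proposition}
\begin{proof}
The first assertion is proved in \cite{St95}. For the second, note that $\AAA_w$ is closed under maxima, minima and locally uniform limits. The continuous function $d(z,\cdot)$ is the supremum of those $u\in\AAA_w$ that vanish at $z$. By Dini's theorem it is a locally uniform limit of finite maxima of them. In the same way $\dist(\cdot,A)$ is a locally uniform limit of finite minima of functions $d(z,\cdot)$.
\end{proof}

\section{Representation of Gaussian weights on Euclidean spaces}\label{SEC3}

\subsection{Main result}

Throughout this section $\Sigma=\R^n$ and $n\geq 2$. For a Radon measure $\mu$ put
\[
\varphi(x,r):=\big(r^{2-n}\mu(D(x,r))\big)^{1/2},\qquad \delta_\mu(x,y):=\varphi(x,|x-y|),\qquad\delta_\mu(x,x):=0.
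\]

\begin{definition}\label{DEF31}
The class $\SSS_n$ consists of the nonzero Radon measures $\mu$ on $\R^n$ for which there are $C,\varepsilon>0$ such that
\begin{itemize}
\item[\textbf{(S1)}] $\mu(D(x,2r))\leq C\mu(D(x,r))$ for all $x$ and $r$;
\item[\textbf{(S2)}] $\varphi(x,r)\leq C(r/R)^\varepsilon\varphi(x,R)$ for all $x$ and $r\leq R$;
\item[\textbf{(S3)}] $\delta_\mu(x_0,x_k)\leq C\sum_{i=1}^k\delta_\mu(x_{i-1},x_i)$ for all $k$ and all $x_0,\dots,x_k\in\R^n$.
\end{itemize}
\end{definition}

\begin{theorem}\label{THM32}
For a Radon measure $\mu$ on $\R^n$ the following are equivalent.
\begin{itemize}
\item[(a)] $\mu=w\,dx$, where $w$ is a Gaussian weight and $d_w$ is quasisymmetric.
\item[(b)] $\mu\in\SSS_n$.
\end{itemize}
In this case $d_w\approx\delta_\mu$. If $n\geq 3$, then $d_w$ is quasisymmetric for every Gaussian weight $w$, so that $\SSS_n$ is the class of all Gaussian weights.
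\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] Definition~\ref{DEF31} involves only the masses of balls. Absolute continuity of $\mu$ is part of the conclusion.
\item[(2)] A doubling measure on $\R^n$ is reverse doubling, so for $n=2$ condition \textbf{(S2)} follows from \textbf{(S1)}. Thus $\SSS_2$ is the class of strong $A_\infty$ weights of \cite{DS90}.
\item[(3)] For $n\geq 3$ condition \textbf{(S2)} cannot be omitted; see Example~\ref{EXA38}.
\end{itemize}
\end{remark}

Together with Theorem~\ref{THM22} this gives the following.

\begin{corollary}\label{COR34}
The solutions of the Gaussian uniformization problem for Brownian motion on $\R^n$ are exactly the pairs $(\theta,\mu)$ in which $\mu\in\SSS_n$ and $\theta$ is a metric with $\theta\approx\delta_\mu$. For $n\geq 3$ no further pair appears if $\theta$ is only required to induce the usual topology and to have relatively compact balls.
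\end{corollary}

\subsection{Proof of Theorem~\ref{THM32}}

We begin with the last assertion. Then we prove a lemma needed in both directions, and finally the necessity and the sufficiency of (b).

\subsubsection{Quasisymmetry in dimension at least three}

\begin{lemma}
If $n\geq 3$ and $w$ is Gaussian, then $d_w$ is quasisymmetric.
\end{lemma}
\begin{proof}
A time change does not alter the Green function. Indeed, let $(\beta_t)$ be Brownian motion with generator $\Delta$, and let $(X_t)$ be the time-changed process, with lifetime $\zeta$. For Borel $f\geq 0$ and a.e.\ $x$,
\[
\mathbf E_x\int_0^\zeta f(X_t)\,dt=\mathbf E_x\int_0^\infty f(\beta_t)w(\beta_t)\,dt=c_n\int|x-y|^{2-n}f(y)\,\mu(dy).
\]
Hence $\int_0^\infty p_t(x,y)\,dt=c_n|x-y|^{2-n}$ for a.e.\ $(x,y)$. Put
\[
G_x(R):=\int_R^\infty\frac{s\,ds}{V(x,s)}.
\]
Integrate \eqref{EQ1G} in $t$, with $R=d(x,y)$. The times $t\geq R^2$ contribute an amount comparable to $G_x(R)$. By \eqref{VD}, the times $t\leq R^2$ contribute at most $CR^2/V(x,R)\lesssim G_x(R)$. Therefore
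\begin{equation}\label{EQ3GR}
G_x(d(x,y))\approx|x-y|^{2-n}
\end{equation}
for a.e.\ $(x,y)$. By \eqref{VD} again, $G_{x'}(R')\approx G_x(R)$ whenever $d(x,x')\leq R/4$ and $R/2\leq R'\leq 2R$. So \eqref{EQ3GR} holds for all $x\neq y$.

Since $G_x$ decreases, \eqref{EQ3GR} gives a constant $H$ such that $d(x,a)\leq d(x,b)$ implies $|x-a|\leq H|x-b|$. In other words, the identity map from $(\R^n,d)$ to Euclidean space is weakly quasisymmetric. The space $(\R^n,d)$ is path-connected, and it is a doubling metric space by \eqref{VD}. A weakly quasisymmetric embedding of a path-connected doubling space into a doubling space is quasisymmetric \cite[Theorem~10.19]{H01}, and then so is its inverse.
\end{proof}

\subsubsection{An oscillation estimate}

\begin{lemma}\label{LM36}
Let $\theta$ be a quasisymmetric metric and let $w\geq 0$ be locally integrable. Suppose that $f:=\theta(x,\cdot)$ belongs to $H^1_\loc$ and $|\nabla f|^2\lesssim w$. Then
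\[
\theta(x,y)\lesssim r\,\langle w^{1/2}\rangle_{D(x,r)},\qquad r:=|x-y|.
\]
\end{lemma}
\begin{proof}
Fix $t\in(0,1/2)$ with $\eta(t)\leq 1/(2\eta(2))$. We have $f\geq\theta(x,y)/\eta(2)$ on $D(x,r)\setminus D(x,r/2)$, and $f\leq\theta(x,y)/(2\eta(2))$ on $D(x,tr)$. Both sets fill a fixed fraction of $D:=D(x,r)$. The Euclidean $L^1$ Poincar\'e inequality now gives
\[
\theta(x,y)\lesssim\big\langle|f-\langle f\rangle_D|\big\rangle_D\lesssim r\langle|\nabla f|\rangle_D\lesssim r\langle w^{1/2}\rangle_D.\qedhere
\]
\end{proof}

\subsubsection{Proof of necessity}

Assume (a). Fix $x\neq y$ and put $r:=|x-y|$ and $R:=d(x,y)$. Quasisymmetry gives
\[
B\Big(x,\frac{R}{2\eta(1)}\Big)\subset D(x,r)\subset D(x,4r)\subset B(x,\eta(4)R).
\]
So \eqref{VD} implies \textbf{(S1)}.

By Proposition~\ref{PRO23}~(2), Lemma~\ref{LM36} and the Cauchy--Schwarz inequality, $R\lesssim\varphi(x,r)$. For the opposite bound take $u\in C_c^\infty(D(x,2r))$ with $u=1$ on $D(x,r)$ and $\EE(u,u)\lesssim r^{n-2}$. Take also $x'$ with $|x-x'|=3r$. Then $u=0$ on $D(x',r)$, and $\mu(D(x',r))\approx\mu(D(x,r))$ by \textbf{(S1)}. Both balls lie in $B(x,\eta(4)R)$. Applying \eqref{PI} on this ball, we get
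\[
\mu(D(x,r))\lesssim R^2r^{n-2},
\]
that is, $\varphi(x,r)\lesssim R$. Thus $d\approx\delta_\mu$.

Now \textbf{(S3)} follows from the triangle inequality for $d$. Moreover $\varphi(x,tr)\leq C\eta(t)\varphi(x,r)$ for $0<t\leq 1$. Choosing $t$ with $C\eta(t)\leq 1/2$ and iterating, we obtain \textbf{(S2)}.

\subsubsection{Proof of sufficiency}

Let $\mu\in\SSS_n$, and let $w$ be the density of its absolutely continuous part.

\emph{Step 1: a metric.} By \textbf{(S1)} every ball has positive mass and $\delta_\mu(x,y)\approx\delta_\mu(y,x)$. Let $\theta(x,y)$ be the infimum of
\[
\sum_i\big(\delta_\mu(x_{i-1},x_i)+\delta_\mu(x_i,x_{i-1})\big)
\]
over all finite chains from $x$ to $y$. By \textbf{(S3)}, $\theta$ is a metric and $\theta\approx\delta_\mu$. By \textbf{(S1)} and \textbf{(S2)} there is $\alpha>0$ such that
\begin{equation}\label{EQ3PW}
(r/R)^\alpha\lesssim\frac{\varphi(x,r)}{\varphi(x,R)}\lesssim(r/R)^\varepsilon,\qquad r\leq R.
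\end{equation}
Hence $\theta$ is quasisymmetric, induces the usual topology and has compact closed balls.

\emph{Step 2: $w$ is a weight and $\mu=w\,dx$.} Let $f:=\theta(z,\cdot)$, and let $f_s$ be its standard mollification at scale $s$. Then
\[
|\nabla f_s(x)|^2\lesssim s^{-2}\sup_{p\in D(x,s)}\theta(x,p)^2\lesssim s^{-n}\mu(D(x,s)).
\]
So $\limsup_{s\to0}\int\psi|\nabla f_s|^2dx\lesssim\int\psi\,d\mu$ for $0\leq\psi\in C_c(\R^n)$. As $f_s\to f$ locally uniformly, it follows that $f\in H^1_\loc$ and $|\nabla f|^2dx\lesssim\mu$. Thus
\begin{equation}\label{EQ3GF}
|\nabla\theta(z,\cdot)|^2\lesssim w\quad\text{a.e.}
\end{equation}
Lemma~\ref{LM36} now shows that, for every Euclidean ball $D$,
\begin{equation}\label{EQ3RH}
\big(\mu(D)/|D|\big)^{1/2}\lesssim\langle w^{1/2}\rangle_D\leq\Big(\frac{|D\cap\{w>0\}|}{|D|}\Big)^{1/2}\langle w\rangle_D^{1/2}.
\end{equation}
In particular $\mu(D)\lesssim\int_Dw\,dx$. By differentiation of measures, $\mu$ has no singular part. Then \eqref{EQ3RH} says that $\{w>0\}$ fills a fixed fraction of every ball, so $w>0$ a.e.

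\emph{Step 3: $d\approx\delta_\mu$.} By \eqref{EQ3GF}, $\theta\lesssim d$. For a continuous $u\in H^1_\loc$, a ball $D=D(x,\rho)$ and $y\in D$, the usual telescoping of the Euclidean Poincar\'e inequality gives
\begin{equation}\label{EQ3TE}
|u(y)-\langle u\rangle_D|\lesssim\sum_{k\geq0}\Big(\rho_k^{2-n}\int_{D(y,\rho_k)}|\nabla u|^2dx\Big)^{1/2},\qquad\rho_k:=2^{1-k}\rho.
\end{equation}
If $u\in\AAA_w$, the right side is at most $\sum_k\varphi(y,\rho_k)\lesssim\varphi(x,\rho)$. Taking $\rho=2|x-y|$ and using \eqref{EQ3TE} at both $x$ and $y$, we get $d(x,y)\lesssim\delta_\mu(x,y)$. So $d\approx\theta$. In particular $w$ is proper and $d$ is quasisymmetric.

\emph{Step 4: \eqref{VD} and \eqref{PI}.} Given $x$ and $R$, choose $r$ with $\varphi(x,r)=R$. This is possible by \eqref{EQ3PW}, since $\varphi(x,\cdot)$ is continuous. By \eqref{EQ3PW} there are constants $\Lambda$ and $\lambda$ such that
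\[
D(x,r/\Lambda)\subset B(x,R)\subset B(x,2R)\subset D(x,\Lambda r)\subset D(x,3\Lambda r)\subset B(x,\lambda R).
\]
Hence \textbf{(S1)} implies \eqref{VD}. Let $\rho:=\Lambda r$ and $D:=D(x,\rho)$. By \eqref{EQ3TE} and the Cauchy--Schwarz inequality,
\[
|u(y)-\langle u\rangle_D|^2\lesssim\sum_{k\geq0}2^{k\varepsilon}\rho_k^{2-n}\int_{D(y,\rho_k)}|\nabla u|^2dx,\qquad y\in D.
\]
We integrate over $D$ with respect to $\mu$ and use Fubini's theorem:
\[
\int_D|u-\langle u\rangle_D|^2d\mu\lesssim\int_{D(x,3\rho)}|\nabla u(z)|^2\sum_{k\geq0}2^{k\varepsilon}\varphi(z,\rho_k)^2\,dz.
\]
For $z\in D(x,3\rho)$, \textbf{(S1)} and \textbf{(S2)} give $\varphi(z,\rho_k)\lesssim2^{-k\varepsilon}R$. The sum is therefore at most $CR^2$, which proves \eqref{PI}. By Theorem~\ref{THM21}, $w$ is Gaussian. \qed

\subsection{Examples of Gaussian weights}

\begin{example}\label{EXA37}
A strong $A_\infty$ weight on $\R^n$ is the density $v$ of a doubling measure for which $(\int_{D(x,|x-y|)}v)^{1/n}$ is comparable to a metric. Jacobians of quasiconformal maps are examples, and every such $v$ is an $A_\infty$ weight \cite{DS90}. Put $w:=v^{2/n}$. The $A_\infty$ property gives $\langle w\rangle_D^{1/2}\approx\langle v\rangle_D^{1/n}$, so that $\varphi(x,r)\approx(\int_{D(x,r)}v)^{1/n}$. Conditions \textbf{(S1)}--\textbf{(S3)} follow, and $w$ is Gaussian.
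\end{example}

\begin{example}\label{EXA38}
Let $h$ be the Euclidean distance to a linear subspace of codimension $m$. Let $w:=h^{-a}$, where $0<a<m$ and $a\leq2$. Then
\[
\varphi(x,r)\approx r\,(r+h(x))^{-a/2}.
\]
So \textbf{(S1)} holds, and \textbf{(S2)} holds exactly when $a<2$. To check \textbf{(S3)}, put $r:=|x_0-x_k|$ and follow the chain until it first leaves $D(x_0,r)$. If one of these steps has length at least $r$, it alone contributes at least $c\varphi(x_0,r)$. Otherwise each of them contributes at least $c(r+h(x_0))^{-a/2}$ times its length, and their total length is at least $r$.

Thus $w$ is Gaussian for $a<2$. For $n\geq3$, $m=1$ and $2/n\leq a<1$, the function $w^{n/2}$ is not locally integrable, so $w$ does not come from Example~\ref{EXA37}. For $n\geq 3$ the weight $|x|^{-2}$ satisfies \textbf{(S1)} and \textbf{(S3)} but is not Gaussian.
\end{example}

\section{Structure of Gaussian weights on surfaces: necks}\label{SEC4}

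\subsection{Main result}

From now on $\Sigma$ has dimension two. We call $\Sigma$ \emph{planar} if it is disconnected by every smooth simple closed curve in its interior, and by every smooth simple arc that meets $\partial\Sigma$ transversally and exactly at its two endpoints. Every domain in the sphere is planar. So is every simply connected surface, with or without boundary.

\begin{definition}
Let $w$ be a proper weight on $\Sigma$ and let $x\neq y$. The \emph{neck radius} at a point $z$ is
\[
\ell_{xy}(z):=\sup\{\dist(z,\sigma):\sigma\text{ is a path from }x\text{ to }y\}.
\]
For a geodesic $\gamma:[0,r]\to\Sigma$ from $x$ to $y$ we put
\[
W(\gamma):=\int_{r/3}^{2r/3}\frac{ds}{\ell_{xy}(\gamma(s))}.
\]
\end{definition}

The ball $B(z,\rho)$ meets every path from $x$ to $y$ if and only if $\rho\geq\ell_{xy}(z)$. The function $\ell_{xy}$ is $1$-Lipschitz and is at most $\min\{d(\cdot,x),d(\cdot,y)\}$. It is positive off $\{x,y\}$, because a point does not disconnect a surface. In particular
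\begin{equation}\label{EQ4W}
2/3\leq W(\gamma)<\infty.
\end{equation}

\begin{theorem}\label{THM42}
A proper weight $w$ on a planar surface $\Sigma$ is Gaussian if and only if there is a constant $K$ such that
\begin{equation}\tag{N}\label{N}
V(\gamma(0),r)\,W(\gamma)\leq Kr^2\qquad\text{for all $r>0$ and all geodesics }\gamma:[0,r]\to\Sigma.
\end{equation}
The constant $K$ and the constant in \eqref{EQ1G} are bounded in terms of each other, independently of $\Sigma$ and $w$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] For $\Sigma=\R^2$ the theorem answers \textbf{(Q.3)}. With Theorems~\ref{THM22} and~\ref{THM32}, it describes all Gaussian time changes of Brownian motion in every dimension $n\geq2$.
\item[(2)] Suppose that $\Sigma$ has no thin necks, in the sense that $\ell_{xy}\gtrsim d(x,y)$ on the middle third of every geodesic from $x$ to $y$. Then $W\approx1$, and \eqref{N} reduces to the one-sided bound $V(x,r)\lesssim r^2$.
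\item[(3)] Some topological hypothesis is needed. The boundary of a smooth periodic thickening of the cubic lattice in $\R^3$ is a cocompact covering surface with group $\mathbb Z^3$. It satisfies \eqref{VD} and \eqref{PI}, but its cubic area growth violates \eqref{N}. We make no claim about surfaces of positive genus, or about reflecting Brownian motion in domains with several holes.
\end{itemize}
\end{remark}

On a complete surface the weight $w=1$ is proper, and we obtain the following.

\begin{corollary}\label{COR44}
A complete Riemannian surface of genus zero without boundary satisfies the parabolic Harnack inequality if and only if it satisfies \eqref{N}. The same is true of the Neumann heat equation on a complete simply connected surface with boundary, and in particular on a simply connected plane domain with smooth boundary, equipped with its inner metric.
\end{corollary}

\subsection{Proof of Theorem~\ref{THM42}}

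We first cut a geodesic into pieces adapted to the neck radius. Then we estimate the increment of a function along the geodesic by means of its level curves. After that we prove necessity and sufficiency. The weight $w$ is proper throughout.

\subsubsection{A decomposition of a geodesic}\label{SEC421}

Fix a geodesic $\gamma:[0,r]\to\Sigma$ from $x$ to $y$, and write $\ell(s):=\ell_{xy}(\gamma(s))$. The map $s\mapsto s+\ell(s)/8$ is an increasing homeomorphism of $(0,r)$ without fixed points. Let $(s_i)_{i\in\mathbb Z}$ be the orbit of $s_0:=r/2$. Then $s_i\to0$ as $i\to-\infty$ and $s_i\to r$ as $i\to\infty$. Put
\[
z_i:=\gamma(s_i),\qquad\ell_i:=\ell(s_i)=8(s_{i+1}-s_i),\qquad B_i:=B(z_i,\ell_i/2).
\]
For a closed interval $J\subset(0,r)$ let $N(J)$ be the number of indices $i$ with $s_i\in J$.

\begin{lemma}\label{LM45}
\begin{itemize}
\item[(1)] $\displaystyle 7\int_J\frac{ds}{\ell}-1\leq N(J)\leq1+9\int_J\frac{ds}{\ell}$.
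\item[(2)] No point lies in more than $195$ of the balls $B_i$.
\item[(3)] For every finite set $I\subset\mathbb Z$,
\[
\Big(\sum_{i\in I}\ell_i^{-1}1_{B(z_i,2\ell_i)}\Big)^2\leq260^2\sum_{i\in I}\ell_i^{-2}1_{B(z_i,2\ell_i)}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
On $[s_i,s_{i+1}]$ we have $7\ell_i/8\leq\ell\leq9\ell_i/8$. So the integral of $1/\ell$ over this interval lies between $1/9$ and $1/7$, which gives (1).

Fix $p\in\Sigma$ and $m\in\mathbb Z$. Consider the indices $i$ with $2^m\leq\ell_i<2^{m+1}$ and $p\in B(z_i,2\ell_i)$. The corresponding $s_i$ satisfy $|s_i-d(x,p)|<2^{m+2}$, and they are at least $2^{m-3}$ apart. Hence there are at most $65$ of them.

If $p\in B_i\cap B_j$, then $|\ell_i-\ell_j|\leq d(z_i,z_j)\leq(\ell_i+\ell_j)/2$, so $\ell_i\leq3\ell_j$. Thus at most three values of $m$ occur among the balls $B_i$ containing $p$, and (2) follows. Summing a geometric series in $m$, we see that the sum on the left of (3) is at most $260$ times its largest term. This gives (3).
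\end{proof}

\subsubsection{Level curves}

Let $u\in C^\infty(\Sigma)$ and $Z_t:=\{u=t\}$. By Sard's theorem, almost every $t$ is a regular value of both $u$ and $u|_{\partial\Sigma}$; we call such $t$ \emph{regular}. For regular $t$, the set $Z_t$ is a closed one-dimensional submanifold, transversal to $\partial\Sigma$. Let $d\sigma$ denote arc length for the background metric $g$.

\begin{lemma}\label{LM46}
For a.e.\ $t$, every compact arc $A\subset Z_t$ satisfies $\diam_dA\leq\int_Aw^{1/2}d\sigma$.
\end{lemma}
\begin{proof}
Let $(p_j)$ be dense in $\Sigma$, and let $f_j:=d(p_j,\cdot)\in\AAA_w$. Cover the interior points at which $\nabla u\neq0$ by countably many charts in which $u$ is a coordinate. A continuous Sobolev function is absolutely continuous on almost every coordinate line, and its derivative there is given by its weak gradient. Hence, for a.e.\ $t$ and all $j$,
\[
|f_j(a)-f_j(b)|\leq\int_Aw^{1/2}d\sigma,\qquad a,b\in A,
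\]
for all compact arcs $A\subset Z_t$. Arcs ending on $\partial\Sigma$ are included by continuity. It remains to take the supremum over $j$.
\end{proof}

The next lemma is the only place in the proof of sufficiency where planarity is used.

\begin{lemma}\label{LM47}
Let $\Sigma$ be planar, and let $t$ be a regular value strictly between $u(x)$ and $u(y)$. Then some component of $Z_t$ meets $\gamma$ and either is noncompact or meets every path from $x$ to $y$.
\end{lemma}
\begin{proof}
Only finitely many components $C_1,\dots,C_q$ of $Z_t$ meet the compact set $\gamma([0,r])$. Suppose that they are all compact. By planarity, $\Sigma\setminus C_j$ has two components, one on each side of $C_j$. Let $\epsilon_j$ be equal to $1$ on one of them and to $-1$ on the other. Both $\epsilon_j$ and $\operatorname{sgn}(u-t)$ change sign across $C_j$. Hence the product
\[
\operatorname{sgn}(u-t)\,\epsilon_1\cdots\epsilon_q
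\]
extends to a locally constant function on a neighbourhood of $\gamma([0,r])$. It therefore takes the same value at $x$ and $y$. Since $\operatorname{sgn}(u-t)$ does not, we have $\epsilon_j(x)\neq\epsilon_j(y)$ for some $j$. This $C_j$ meets every path from $x$ to $y$.
\end{proof}

\begin{proposition}\label{PRO48}
Let $\Sigma$ be planar and $u\in C(\Sigma)\cap H^1_\loc(\Sigma)$. For all integers $j<k$,
\begin{equation}\label{EQ4PE}
|u(x)-u(y)|\leq\osc_{\gamma([0,s_j])}u+\osc_{\gamma([s_k,r])}u+3\sum_{i=j}^{k-1}\frac{\mu(B_i)^{1/2}}{\ell_i}\Big(\int_{B_i}|\nabla u|^2dx\Big)^{1/2}.
\end{equation}
\end{proposition}
\begin{proof}
We can approximate $u$ by smooth functions, locally uniformly and in $H^1_\loc$. So we may assume that $u$ is smooth. Let $t$ be a regular value strictly between $u(x)$ and $u(y)$ for which Lemma~\ref{LM46} holds. Let $C$ be a component given by Lemma~\ref{LM47}, and let $\gamma(s)\in C$.

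If $s\leq s_j$ or $s\geq s_k$, then $t$ lies in $u(\gamma([0,s_j]))$ or in $u(\gamma([s_k,r]))$. The lengths of these two intervals are the first two terms on the right of \eqref{EQ4PE}.

Otherwise $s\in[s_i,s_{i+1}]$ for some $j\leq i<k$. We claim that $C\not\subset B_i$. If $C$ is noncompact, this holds because $C$ is closed and $B_i$ is compact. If $C$ meets every path from $x$ to $y$, it holds because the radius of $B_i$ is smaller than $\ell_i$. Since $d(z_i,\gamma(s))\leq\ell_i/8$, the set $C\cap B_i$ contains an arc of $d$-diameter at least $3\ell_i/8$. By Lemma~\ref{LM46},
\[
\int_{Z_t\cap B_i}w^{1/2}d\sigma\geq\frac{3\ell_i}{8}.
\]
By the coarea formula, the set of $t$ satisfying this inequality has measure at most
\[
\frac{8}{3\ell_i}\int_{B_i}|\nabla u|\,w^{1/2}dx\leq\frac{3}{\ell_i}\,\mu(B_i)^{1/2}\Big(\int_{B_i}|\nabla u|^2dx\Big)^{1/2}.
\]
Adding up the measures of all these sets of values, we obtain \eqref{EQ4PE}.
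\end{proof}

\subsubsection{Proof of necessity}

Assume \eqref{VD} and \eqref{PI}. We first bound the areas of balls, by Hersch's argument \cite{He70}.

\begin{lemma}\label{LM49}
$V(z,\rho)\lesssim\rho^2$ for all $z$ and $\rho$.
\end{lemma}
\begin{proof}
The interior of $\Sigma$ is a planar Riemann surface. By Koebe's uniformization theorem it has a conformal embedding $F=(F_1,F_2,F_3)$ into the unit sphere of $\R^3$. Hersch's lemma says that a finite measure without atoms on the sphere can be moved by a M\"obius transformation so that its centre of mass is the origin. We may thus assume that $\int_{B(z,\rho)}F_j\,d\mu=0$ for $j=1,2,3$.

By conformality, $\sum_j\int_\Sigma|\nabla F_j|^2dx$ is twice the area of the image, and so it is at most $8\pi$. In particular the bounded functions $F_j$ belong to $H^1_\loc(\Sigma)$. By \eqref{PI},
\[
V(z,\rho)=\sum_j\int_{B(z,\rho)}F_j^2\,d\mu\leq8\pi C\rho^2.\qedhere
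\]
\end{proof}

Now fix a geodesic $\gamma$ as in \S\ref{SEC421}. Let $I$ be the set of indices $i$ with $s_i\in[r/3,2r/3]$ and $\ell_i<r/12$, and let $M$ be its cardinality. At most $33$ indices satisfy $s_i\in[r/3,2r/3]$ and $\ell_i\geq r/12$, because the corresponding $s_i$ are at least $r/96$ apart. By Lemma~\ref{LM45}~(1),
\begin{equation}\label{EQ4WM}
7W(\gamma)\leq M+34.
\end{equation}

For $i\in I$ let $U_i$ be the component of the open set $\Sigma\setminus B(z_i,\ell_i)$ that contains $y$. By the definition of $\ell_i$ we have $x\notin U_i$. Put
\[
u_i:=\min\{1,\ \ell_i^{-1}\dist(\cdot,\Sigma\setminus U_i)\}.
\]
A geodesic from a point of $U_i$ to a point outside $U_i$ has to meet $B(z_i,\ell_i)$. Hence $u_i=1$ on $U_i\setminus B(z_i,2\ell_i)$, while $u_i=0$ off $U_i$. By Proposition~\ref{PRO23}~(2),
\[
|\nabla u_i|\leq\ell_i^{-1}w^{1/2}1_{B(z_i,2\ell_i)}\quad\text{a.e.}
\]
The balls $B(x,r/6)$ and $B(y,r/6)$ are connected and do not meet $B(z_i,2\ell_i)$. So $u_i=0$ on the first and $u_i=1$ on the second.

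The function $u:=\sum_{i\in I}u_i$ is therefore equal to $0$ on $B(x,r/6)$ and to $M$ on $B(y,r/6)$. By Lemma~\ref{LM45}~(3) and Lemma~\ref{LM49},
\[
\int_\Sigma|\nabla u|^2dx\lesssim\sum_{i\in I}\ell_i^{-2}V(z_i,2\ell_i)\lesssim M.
\]
By \eqref{VD}, both small balls have measure comparable to $V(x,r)$. Applying \eqref{PI} on $B(x,2r)$, we get $M^2V(x,r)\lesssim r^2M$. Hence $MV(x,r)\lesssim r^2$. Together with \eqref{EQ4WM} and Lemma~\ref{LM49}, this proves \eqref{N}.

\subsubsection{Proof of sufficiency}

Assume \eqref{N}. Let $e(x):=\sup_yd(x,y)\in(0,\infty]$. For every finite $r\leq e(x)$ there is a geodesic of length $r$ starting at $x$. For $r>e(x)$ we have $V(x,r)=V(x,e(x))$. So \eqref{N} and \eqref{EQ4W} give
\[
V(x,r)\leq\tfrac32Kr^2\qquad\text{for all $x$ and $r$}.
\]
In particular $\mu(B_i)^{1/2}/\ell_i\leq K^{1/2}$ in \eqref{EQ4PE}. By the Cauchy--Schwarz inequality and Lemma~\ref{LM45}~(2), for any finite set $I$ of indices,
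\begin{equation}\label{EQ4CS}
\sum_{i\in I}\frac{\mu(B_i)^{1/2}}{\ell_i}\Big(\int_{B_i}|\nabla u|^2dx\Big)^{1/2}\lesssim\Big(\#I\int_{\bigcup_{i\in I}B_i}|\nabla u|^2dx\Big)^{1/2}.
\end{equation}

\begin{lemma}
\eqref{VD} holds.
\end{lemma}
\begin{proof}
Let $\gamma$ be a geodesic of length $r$ starting at $x$, and put
\[
u:=\min\big\{1,\max\{0,\ 3d(x,\cdot)/r-1\}\big\}.
\]
Then $u=0$ on $\gamma([0,r/3])$ and $u=1$ on $\gamma([2r/3,r])$. By Proposition~\ref{PRO23}~(2),
\[
\int_\Sigma|\nabla u|^2dx\leq9r^{-2}V(x,2r/3).
\]
Let $j$ be the largest index with $s_j\leq r/3$, and let $k$ be the smallest index with $s_k\geq2r/3$. By Lemma~\ref{LM45}~(1) and \eqref{EQ4W}, $k-j\leq2+9W(\gamma)\leq12W(\gamma)$. Both oscillations in \eqref{EQ4PE} vanish. So \eqref{EQ4CS} and \eqref{N} yield
\[
1\lesssim W(\gamma)\,\frac{V(x,2r/3)}{r^2}\lesssim\frac{V(x,2r/3)}{V(x,r)}.
\]
This proves $V(x,r)\lesssim V(x,2r/3)$ for finite $r\leq e(x)$, and hence for all $r$. Applying it twice gives \eqref{VD}.
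\end{proof}

\begin{lemma}
\eqref{PI} holds with $\lambda=3$.
\end{lemma}
\begin{proof}
Let $u$ be smooth, and put
\[
A_\rho(x):=\frac{1}{V(x,\rho)}\int_{B(x,\rho)}|\nabla u|^2dx.
\]
Let $\gamma$ be a geodesic of length $r$ from $x$ to $y$. Letting $j\to-\infty$ and $k\to\infty$ in \eqref{EQ4PE}, we see that $|u(x)-u(y)|$ is at most three times the sum in \eqref{EQ4PE} taken over all $i\in\mathbb Z$. We split this sum into dyadic blocks.

Let $\rho=2^{-m}r$ with $m\geq0$, and let $J:=[\rho/3,2\rho/3]$. For $0<s<\rho$ we have
\[
\ell_{xy}(\gamma(s))\geq\ell_{x\gamma(\rho)}(\gamma(s)).
\]
Indeed, a path from $x$ to $\gamma(\rho)$ has distance at most $\rho-s$ from $\gamma(s)$, and appending $\gamma|_{[\rho,r]}$ to it does not decrease this distance. We apply \eqref{N} to $\gamma|_{[0,\rho]}$. With Lemma~\ref{LM45}~(1) and \eqref{EQ4W} this gives
\[
N(J)\leq11\,W(\gamma|_{[0,\rho]})\lesssim\frac{\rho^2}{V(x,\rho)}.
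\]
If $s_i\in J$, then $\ell_i\leq s_i$, and so $B_i\subset B(x,\rho)$. By \eqref{EQ4CS}, the indices with $s_i\in J$ contribute at most $C\rho A_\rho(x)^{1/2}$.

These intervals $J$ cover $(0,2r/3]$. Their mirror images cover $[r/3,r)$, and they are treated in the same way, using the reversed geodesic. Therefore
\[
|u(x)-u(y)|\lesssim\sum_{m\geq0}2^{-m}r\,\big(A_{2^{-m}r}(x)^{1/2}+A_{2^{-m}r}(y)^{1/2}\big).
\]

Now let $x,y\in B:=B(o,R)$, so that $r\leq2R$, and put $R_m:=2^{1-m}R$ for $m\geq 0$. By \eqref{VD} we may round each radius above up to the nearest $R_m$. The Cauchy--Schwarz inequality then gives
\[
|u(x)-u(y)|^2\lesssim R^2\sum_{m\geq0}2^{-m}\big(A_{R_m}(x)+A_{R_m}(y)\big).
\]
By \eqref{VD}, $\int_{B(p,\rho)}V(x,\rho)^{-1}\mu(dx)\lesssim1$ for all $p$ and $\rho$. So Fubini's theorem gives
\[
\int_BA_{R_m}\,d\mu\lesssim\int_{B(o,3R)}|\nabla u|^2dx
\]
uniformly in $m$. Integrating over $x,y\in B$ and dividing by $\mu(B)$, we obtain \eqref{PI}.
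\end{proof}

By Theorem~\ref{THM21}, $w$ is Gaussian. All constants in this part depend only on $K$, and those in the proof of necessity depend only on the constants in \eqref{VD} and \eqref{PI}. Theorem~\ref{THM42} is proved. \qed

\subsection{An example with necks}

We close by evaluating \eqref{N} on surfaces of revolution, where it reduces to the classical Muckenhoupt condition. For rotationally symmetric manifolds compare \cite{GS05}.

\begin{example}
Let $\Sigma=\R\times(\R/2\pi\mathbb Z)$ with the metric $dt^2+\psi(t)^2d\vartheta^2$, where $\psi$ is smooth and positive and $|\psi'|\leq1$. Then the parabolic Harnack inequality holds on $\Sigma$ if and only if
\begin{equation}\label{EQ4A2}
\int_I\psi\,dt\int_I\frac{dt}{\psi}\lesssim|I|^2\qquad\text{for all bounded intervals }I.
\end{equation}

Assume \eqref{N}. Let $\gamma$ be a meridian segment of length $r=3|I|$, starting at $x$, whose middle third lies over $I$. If $\psi>r$ somewhere on $I$, then $\psi$ varies on $I$ by a factor of at most $3/2$, and \eqref{EQ4A2} is clear. Otherwise $B(x,r)$ contains an arc of length at least $2\psi(t)/3$ of the parallel over each $t\in I$, so that $V(x,r)\gtrsim\int_I\psi$. Each of these parallels separates the endpoints of $\gamma$. Hence $\ell\leq\pi\psi$ along the middle third, and $W(\gamma)\gtrsim\int_I\psi^{-1}$. Thus \eqref{EQ4A2} follows.

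Conversely, assume \eqref{EQ4A2}. Cut $\Sigma$ into bands along the parallels $t=t_j$, where $t_{j+1}=t_j+\psi(t_j)/8$. Each band, together with its two neighbours, is uniformly bi-Lipschitz to a flat cylinder whose height and circumference are comparable to $\psi(t_j)$. It follows that $V(x,r)\lesssim r^2$, and that $\ell\gtrsim\min\{r,\psi\}$ on the middle third of a geodesic $\gamma$ of length $r$ starting at $x$. The part of $\gamma$ in the $j$-th band has length at most $C\psi(t_j)$. With $I:=[t(x)-r,t(x)+r]$ we get
\[
W(\gamma)\lesssim1+\int_I\frac{dt}{\psi},\qquad V(x,r)\leq2\pi\int_I\psi\,dt,
\]
and \eqref{N} follows.

For instance, $\psi(t)=(1+t^2)^{a/2}$ with $|a|\leq1$ gives the Harnack inequality exactly when $|a|<1$. For $a=1$ the surface has two conical ends, and a long geodesic centred at the neck has $W(\gamma)\approx\log r$ while $V(x,r)\approx r^2$.
\end{example}

\end{document}
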